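\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tN}{\widetilde N}

\title{\bf Strong Consistency of Nonlinear Randomized Urns:\\ a Change of Measure Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong consistency theorem of Laruelle and Pag\`es for two-color randomized urns with a convex or concave drawing rule: the normalized composition converges $a.s.$ to an equilibrium point which is not unstable. Convergence follows from a crossing argument. Unstable points are then excluded by biasing the draws by $O(n^{-1/2})$ between times $n$ and $2n$. The proof uses only textbook facts on martingales. It needs no differentiability and only second moments, and it covers degenerate unstable points and infinite sets of equilibria. As a complement, we recover the theorem of the same authors on skewed P\'olya urns with $d$ colors from two explicit supermartingales.
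\end{abstract}

\noindent{\em 2020 AMS classification:} 62L20, 60F15; secondary: 60G42.

\section{Introduction}

Randomized urns, in which the number of balls added after a draw is random, are classical models for adaptive clinical trials (see~\cite{BaiHu,LP13}). In~\cite{LP}, Laruelle and Pag\`es let the drawing probabilities depend nonlinearly on the composition. The mean field may then have several zeros, and one has to show both that the urn selects one of them and that it avoids the repulsive ones, called {\em traps}. Their strong consistency theorem \cite[Theorem~3.1]{LP} asserts this for two colors. The aim of this paper is an elementary proof of that result, restated below as Theorem~\ref{main}.

The model is as follows. The urn contains balls of $d$ colors and its composition at time $n$ is $Y_n\in\R_+^d\setminus\{0\}$. The color of the $n$-th draw is coded by a vector $X_n$ of the canonical basis $(e^1,\dots,e^d)$, and $D_n$ is a random $d\times d$ {\em addition rule matrix}. With $\F_n=\sigma(Y_0,X_k,D_k,\,1\le k\le n)$, the dynamics reads
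\begin{equation}\label{model}
Y_{n+1}=Y_n+D_{n+1}X_{n+1},\qquad
\P(X_{n+1}=e^i\,|\,\F_n)=\frac{f(\tY_n^i)}{\sum_{j}f(\tY_n^j)},
\end{equation}
where $\tY_n=Y_n/t_n$, $t_n=n+\w(Y_0)$, and $\w(y)=\sum_i y^i$ is the {\em weight} of $y$.

\medskip
The proof in~\cite{LP} counts the equilibria and then applies two general results of stochastic approximation ($SA$): the $ODE$ method and the theorem of Brandi\`ere and Duflo~\cite{BD} on traps. For scalar algorithms, more direct arguments are known. Convergence can be obtained by studying crossings of intervals, as in Hill, Lane and Sudderth~\cite{HLS}, Pemantle~\cite{Pem07} and Renlund~\cite{Ren}, and our Section~\ref{sec:conv} is an adaptation of that argument. Traps are usually excluded in two stages: one shows that the process moves to a distance of order $n^{-1/2}$ from the trap, and then that it may never come back (see~\cite{Pem90,Ren}). The closest general results we know are those of Tarr\`es~\cite{Tar00} and of Raimond and Tarr\`es~\cite{RT}, who also correct the formulation and the proof of the theorem of~\cite{BD}.

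These results do not apply directly to~\eqref{model}. The weight of $\tY_n$ fluctuates around $1$ on the scale $n^{-1/2}$. The scalar recursion therefore has a remainder which is in general not square summable, and whose cumulative effect is of the same order as that of the noise. If one works in the plane instead, the discrete-time theorems of~\cite{RT} require moments of order larger than $2$, a smooth mean field and a linearly unstable trap.

\medskip
We proceed differently. If the urn converges to a trap, then the tail of the noise series, counted positively away from the trap, is at most of order $n^{-1/2}$. We bias the draws away from the trap by an amount of order $K/\sqrt n$ between times $n$ and $2n$. This adds a term of order $K/\sqrt n$ to that tail. It does not affect our bound on the fluctuations of the weight, because both colors bring the same expected number of balls. It also changes the probability of any fixed event by $o(1)$ only. Hence convergence to the trap has probability $O(1/K)$, for every $K$. There is no stopping time, no linearization and no invariant manifold in this argument.

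Two of its ingredients have antecedents. Reading convergence to a trap as a constraint on the tail of the noise series is an idea of~\cite{BD}. Perturbing transition probabilities in order to rule out an unstable behavior was used by Tarr\`es~\cite[Section~4]{Tar04} for reinforced random walks, by means of a partial order on walks. We have not seen the argument of Section~\ref{sec:trap} elsewhere.

\medskip
Section~\ref{sec:model} sets out the assumptions and the scalar recursion, and Section~\ref{sec:two} completes the proof of the main theorem. Section~\ref{sec:polya} is an independent complement on P\'olya urns. The martingale facts we use are listed in the Appendix. The rates of convergence in~\cite{LP} are separate results, obtained by applying the central limit theorem for $SA$ on each convergence event, and we do not revisit them.

\medskip
\noindent{\sc Notations.} $\|\cdot\|$ is the Euclidean norm, $|\!|\!|\cdot|\!|\!|$ the associated operator norm, and $x_+=\max(x,0)$. We write $\mathcal S_d=\{y\in\R_+^d:\w(y)=1\}$ and $\tN_n=\frac1n\sum_{k=1}^nX_k$.

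\section{The two-color skewed urn}\label{sec:model}

\subsection{Assumptions and definitions}

In Sections~\ref{sec:model} and~\ref{sec:two}, $d=2$. The {\em generating matrices} are $H_n=\E[D_n\,|\,\F_{n-1}]$. Our assumptions are those of~\cite{LP}, with the balance of the urn normalized to $1$ as it is there.

\begin{itemize}
\item[{\bf (A1)}] $Y_0\in\R_+^2\setminus\{0\}$, the entries of $D_n$ are non-negative, and each column of $H_n$ has weight $1$.
\item[{\bf (A2)}] $D_n$ and $X_n$ are conditionally independent given $\F_{n-1}$, and $\sup_n v_n<\infty$ $a.s.$, where $v_n=\sum_{i,j}\E[(D_n^{ij})^2\,|\,\F_{n-1}]$.
\item[{\bf (A3)}] There is a deterministic irreducible matrix $H$ such that $\delta_n=|\!|\!|H_n-H|\!|\!|$ satisfies $\sum_n\delta_n^2<\infty$ $a.s.$
\end{itemize}

The {\em skewing function} $f:\R_+\to\R_+$ is non-decreasing, convex or concave, positive on $(0,\infty)$, with $f(0)=0$ and $f(1)=1$. Convexity or concavity will be used only through the fact that $f$ is locally Lipschitz on $(0,\infty)$.

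By {\bf (A1)} and {\bf (A3)},
\[
H=\begin{pmatrix}p_1&1-p_2\\1-p_1&p_2\end{pmatrix}\quad\text{with } p_1,p_2\in[0,1).
\]
Set $\rho=p_1+p_2-1\in[-1,1)$ and, for $u\in(0,1)$,
\[
\psi(u)=\frac{f(u)}{f(u)+f(1-u)},\qquad h_0(u)=u-(1-p_2)-\rho\,\psi(u).
\]
The function $\psi$ is continuous, non-decreasing and $(0,1)$-valued.

\begin{Definition}
An {\em equilibrium point} is a zero $u^*\in(0,1)$ of $h_0$. It is {\em unstable} if $(u-u^*)h_0(u)<0$ for all $u\ne u^*$ close enough to $u^*$.
\end{Definition}

This is the definition of~\cite[Section~3.2]{LP}. It includes the case $h_0'(u^*)<0$, but does not require it.

\subsection{Representation as a scalar algorithm}

The events $\Omega_C=\{\sup_nv_n\le C\}$ increase to an event of probability one. It is thus enough to prove our statements $a.s.$ on $\Omega_C$, and {\em we fix the constant $C$ from now on}. Let $u_n=\tY_n^1$ and $q_n=\P(X_{n+1}=e^1\,|\,\F_n)$. We separate the noise of the draw from that of the addition rule:
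\[
\eta_n=X_n^1-q_{n-1},\qquad \xi_n=\one_{\{v_n\le C\}}(D_n-H_n)X_n,\qquad \varepsilon_n=\rho\,\eta_n+\xi_n^1 .
\]
Let $\G_n=\F_{n-1}\vee\sigma(X_n)$. The conditional independence in {\bf (A2)} gives
\begin{equation}\label{xi}
\E[\xi_n\,|\,\G_n]=0,\qquad \E\big[\|\xi_n\|^2\,|\,\G_n\big]\le C .
\end{equation}
Since $\eta_n$ is $\G_n$-measurable, $\varepsilon_n$ is a martingale increment with conditional variance at most $1+C$. Finally, put
\[
s_n=\frac1{t_n}\sum_{k=1}^n\w(\xi_k),\qquad S_n=\sum_{k\ge n}\frac{|s_k|}{t_{k+1}}\qquad(n\ge1).
\]

On $\Omega_C$ we have $D_nX_n=H_nX_n+\xi_n$ and $\w(H_nX_n)=1$, so that $\tY_n=(u_n,\,1-u_n+s_n)^t$. Moreover $t_{n+1}(u_{n+1}-u_n)=(D_{n+1}X_{n+1})^1-u_n$ and $(HX_{n+1})^1=1-p_2+\rho X^1_{n+1}$. Hence, on $\Omega_C$, whenever $0<u_n<1$,
\begin{equation}\label{SA}
u_{n+1}-u_n=\frac{-h_0(u_n)+\varepsilon_{n+1}+r_{n+1}}{t_{n+1}},
\end{equation}
where $r_{n+1}=\rho\,(q_n-\psi(u_n))+\big((H_{n+1}-H)X_{n+1}\big)^1$.

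\subsection{Bounds on the noise and the remainder}

\begin{lem}\label{bounds}
$(a)$ Under any probability for which~\eqref{xi} holds, $\E\, S_n\le5\sqrt{C/n}$.

\smallskip\noindent
$(b)$ Almost surely, $\sum_k\varepsilon_k/t_k$ converges, $\sum_{k>n}\delta_k/t_k=o(n^{-1/2})$, and $\frac1n\sum_{k\le n}\eta_k$, $\frac1n\sum_{k\le n}\xi_k$ and $s_n$ tend to $0$.

\smallskip\noindent
$(c)$ Almost surely on $\Omega_C$, the limiting values of $(u_n)$ lie in $[0,1]$, $u_{n+1}-u_n\to0$, and for every compact interval $J\subset(0,1)$ and all large $n$,
\begin{equation}\label{rem}
u_n\in J\ \Longrightarrow\ |r_{n+1}|\le L|s_n|+\delta_{n+1},
\end{equation}
where the constant $L$ depends only on $f$ and $J$.
\end{lem}

\begin{proof}
$(a)$ As $t_k\ge k$, orthogonality of martingale increments gives $\E\, s_k^2\le2C/k$. Therefore $\E\, S_n\le\sqrt{2C}\sum_{k\ge n}k^{-3/2}\le5\sqrt{C/n}$.

$(b)$ The series $\sum\varepsilon_k/t_k$, $\sum\eta_k/k$ and $\sum\xi_k/k$ are $L^2$-bounded martingales (note that $t_k$ is $\F_0$-measurable). They converge, and Kronecker's lemma gives the three limits. By Cauchy--Schwarz, $\sum_{k>n}\delta_k/t_k\le n^{-1/2}(\sum_{k>n}\delta_k^2)^{1/2}$.

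$(c)$ We have $0\le u_n\le1+s_n$ and $t_{n+1}|u_{n+1}-u_n|\le1+\|\xi_{n+1}\|+u_n=o(n)$. Next, $q_n=f(u_n)/(f(u_n)+f(1-u_n+s_n))$, and the map $s\mapsto f(u)/(f(u)+f(1-u+s))$ is Lipschitz in a neighborhood of $0$, uniformly in $u\in J$. Since $s_n\to0$, \eqref{rem} follows.
\end{proof}

\section{Almost sure behavior of the two-color urn}\label{sec:two}

\subsection{Convergence to an equilibrium point}\label{sec:conv}

\begin{prop}\label{conv}
Almost surely, $u_n$ converges to an equilibrium point $u_\infty$. Moreover, $q_n$ and $\tN_n^1$ converge to $\psi(u_\infty)$.
\end{prop}

\begin{proof}
Fix an outcome in $\Omega_C$ for which $S_1<\infty$ and Lemma~\ref{bounds}$(b)$--$(c)$ hold. Suppose that $\liminf u_n<\limsup u_n$. As $h_0$ is continuous, there is an interval $J=[a,b]$, with $\liminf u_n<a<b<\limsup u_n$, on which $h_0\ge0$ throughout or $h_0\le0$ throughout.

Assume $h_0\ge0$ on $J$. The steps of $(u_n)$ tend to $0$, so there are arbitrarily large $m<n$ such that $u_{m-1}<a$, $u_m,\dots,u_{n-1}\in J$ and $u_n>b$. By~\eqref{SA} and~\eqref{rem},
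\[
b-a-(u_m-u_{m-1})\ \le\ u_n-u_m\ \le\ \sum_{k=m}^{n-1}\frac{\varepsilon_{k+1}+L|s_k|+\delta_{k+1}}{t_{k+1}} .
\]
As $m\to\infty$, the left side tends to $b-a>0$, while the right side tends to $0$ because the series converges. This is a contradiction. If $h_0\le0$ on $J$, use downcrossings instead. Hence $u_n\to u_\infty\in[0,1]$.

To identify the limit, sum~\eqref{model} and use Lemma~\ref{bounds}$(b)$ and $\delta_n\to0$:
\begin{equation}\label{cesaro}
\tY_n=H\tN_n+o(1),\qquad \tN_n^1=\frac1n\sum_{k<n}q_k+o(1).
\end{equation}
If $u_\infty=0$, then $q_n\le\frac12$ eventually, because $f$ is non-decreasing. Then~\eqref{cesaro} gives $u_\infty\ge(1-p_2)/2>0$, which is absurd. By symmetry, $u_\infty\neq1$. Consequently $q_n\to\psi(u_\infty)$, and~\eqref{cesaro} yields $\tN_n^1\to\psi(u_\infty)$ and $u_\infty=1-p_2+\rho\,\psi(u_\infty)$.
\end{proof}

\subsection{Non-convergence to traps}\label{sec:trap}

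\begin{prop}\label{trap}
Let $u^*$ be an equilibrium point such that $(u-u^*)h_0(u)\le0$ in a neighborhood of $u^*$. Then $\P(u_n\to u^*)=0$.
\end{prop}

\begin{proof}
Necessarily $\rho>0$, since otherwise $h_0$ would be strictly increasing. Let $J\subset(0,1)$ be a compact interval centered at $u^*$ on which the sign condition holds, and let $L$ be as in~\eqref{rem}. We must show that $A=\Omega_C\cap\{u_n\to u^*\}$ has probability zero.

\medskip\noindent
{\sc Step 1} ({\em A constraint on the noise}). Let $\sigma_k=1$ if $u_k\ge u^*$ and $\sigma_k=-1$ otherwise, so that $\sigma_kh_0(u_k)\le0$ when $u_k\in J$. Almost surely on $A$, for all large $k$, \eqref{SA} and~\eqref{rem} give
\[
|u_{k+1}-u^*|-|u_k-u^*|\ \ge\ \sigma_k(u_{k+1}-u_k)\ \ge\ \frac{\sigma_k\varepsilon_{k+1}-L|s_k|-\delta_{k+1}}{t_{k+1}} .
\]
The sum of the left side over $k\ge n$ is $-|u_n-u^*|\le0$. Therefore, $a.s.$ on $A$, for all large $n$,
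\begin{equation}\label{tail}
T_n:=\sum_{k\ge n}\frac{\sigma_k\varepsilon_{k+1}}{t_{k+1}}\ \le\ LS_n+\frac1{\sqrt n}.
\end{equation}
The series $T_n$ converges $a.s.$, as an $L^2$-bounded martingale.

\medskip\noindent
{\sc Step 2} ({\em Biased draws}). Fix $K>0$. For $n>K^2$, define
\[
Z_n=\prod_{k=n}^{2n-1}\Big(1+\frac K{\sqrt n}\,\sigma_k\eta_{k+1}\Big).
\]
The factor of index $k$ is positive. Given $\F_k$, it has mean $1$ and second moment at most $1+K^2/n$. Hence
\begin{equation}\label{Z}
\E[Z_n\,|\,\F_n]=1,\qquad \E\, Z_n^2\le e^{K^2},
\end{equation}
and $\Q_n=Z_n\cdot\P$ is a probability equivalent to $\P$.

The density $\E[Z_n\,|\,\F_{k+1}]$ of $\Q_n$ on $\F_{k+1}$ is a partial product, and so is $\G_{k+1}$-measurable. By Bayes' formula, {\em \eqref{xi} still holds under $\Q_n$}. The same formula gives
\[
\E_{\Q_n}[\sigma_k\eta_{k+1}\,|\,\F_k]=\frac K{\sqrt n}\,q_k(1-q_k)\,\one_{\{n\le k<2n\}} .
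\]
It follows that $T_n=\beta_n+T_n'$, where
\[
\beta_n=\frac{\rho K}{\sqrt n}\sum_{k=n}^{2n-1}\frac{q_k(1-q_k)}{t_{k+1}}
\]
and $T_n'$ is a series of $\Q_n$-martingale increments with variances at most $(1+C)/(k+1)^2$, $k\ge n$. In particular $\E_{\Q_n}|T_n'|\le\sqrt{(1+C)/n}$. Together with Lemma~\ref{bounds}$(a)$, this shows that
\[
W_n:=\sqrt n\,\big(|T_n'|+LS_n\big)+1\quad\text{satisfies}\quad\E_{\Q_n}W_n\le c:=\sqrt{1+C}+5L\sqrt C+1 .
\]
The constant $c$ depends neither on $n$ nor on $K$.

\medskip\noindent
{\sc Step 3} ({\em Back to $\P$}). Let $\kappa=\frac12\rho\,\psi(u^*)(1-\psi(u^*))\log2>0$. Almost surely on $A$, we have $\sqrt n\,\beta_n\to2\kappa K$, and $\sqrt n\,\beta_n\le W_n$ for all large $n$ by~\eqref{tail}. So, $a.s.$ on $A$, the event $B_n=\{W_n\ge\kappa K\}$ occurs for all large $n$. By~\eqref{Z} and Cauchy--Schwarz,
\[
\P(A)=\E\big[Z_n\,\P(A\,|\,\F_n)\big]\ \le\ \Q_n(B_n)+e^{K^2/2}\,\big\|\big(\P(A\,|\,\F_n)-\one_{B_n}\big)_+\big\|_{L^2(\P)} .
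\]
The first term is at most $c/(\kappa K)$ by Markov's inequality. The second tends to $0$ by dominated convergence, since $\P(A\,|\,\F_n)\to\one_A\le\liminf_n\one_{B_n}$ $a.s.$ Thus $\P(A)\le c/(\kappa K)$, and $K$ is arbitrary.
\end{proof}

\subsection{The strong consistency theorem}

\begin{theo}[{\cite[Theorem~3.1]{LP}}]\label{main}
Let $d=2$, let $f$ be a skewing function, and assume {\bf (A1)}, {\bf (A2)} and {\bf (A3)}. There is a random equilibrium point $u_\infty$, which is $a.s.$ not unstable, such that
\[
(a)\quad\frac{Y_n}{\w(Y_n)}\overset{a.s.}{\longrightarrow}\begin{pmatrix}u_\infty\\1-u_\infty\end{pmatrix},
\qquad
(b)\quad\tN_n\overset{a.s.}{\longrightarrow}\frac1{f(u_\infty)+f(1-u_\infty)}\begin{pmatrix}f(u_\infty)\\f(1-u_\infty)\end{pmatrix}.
\]
\end{theo}

\begin{proof}
Both limits follow from Proposition~\ref{conv}, since $\w(\tY_n)=1+s_n\to1$ on $\Omega_C$ and $\w(\tN_n)=1$. Unstable points are isolated zeros of $h_0$, so there are at most countably many of them. By Proposition~\ref{trap}, each is the limit with probability zero.
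\end{proof}

\paragraph{Remarks.}
$\bullet$ The standing assumptions of~\cite[Section~3]{LP} that $f$ is differentiable and that $p_1,p_2>0$ have not been used. In $(b)$ we have corrected a misprint in the second coordinate.

\smallskip\noindent
$\bullet$ The argument in~\cite{LP} excludes the traps with $h_0'(u^*)<0$. Proposition~\ref{trap} excludes all unstable points, as the statement of the theorem requires.

\smallskip\noindent
$\bullet$ That argument also uses the finiteness of $\{h_0=0\}$, which can fail for a skewing function. Take $p_1=p_2=\frac34$, $f(u)=9u^4$ on $[0,\frac13]$ and $f(u)=(4u-1)/3$ on $[\frac13,\infty)$. Then $f$ is convex and $C^1$, and $h_0$ vanishes on $[\frac13,\frac23]$. Our proof covers this case.

\section{P\'olya urn with a skewed drawing rule: a supermartingale approach}\label{sec:polya}

In this section $d\ge2$, $D_n=I_d$ and $Y_0$ is deterministic, so that $\tY_n\in\mathcal S_d$. The function $f$ is only assumed non-decreasing on $[0,1]$ and positive on $(0,1]$, with $f(0)=0$ and $f(1)=1$. We write $\varphi^i(y)=f(y^i)/\sum_jf(y^j)$.

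The traps on the boundary of $\mathcal S_d$ are now noiseless. They are handled in~\cite[Theorem~5.2]{LP} by a method from the analysis of bandit algorithms~\cite{LPT}. We use instead two processes which are classical martingales for the linear P\'olya urn, and which become supermartingales here.

\begin{theo}\label{polya}
$(a)$ Let $y^*\in\mathcal S_d$ and let $j$ satisfy $y^{*j}=0<Y_0^j$. If $\varphi^j(y)\ge y^j$ for all $y\in\mathcal S_d$ close to $y^*$, then $\P(\tY_n\to y^*)=0$.

\smallskip\noindent
$(b)$ If $f$ is strictly concave and $Y_0\in(0,\infty)^d$, then $\tY_n\to y(d):=(\frac1d,\dots,\frac1d)^t$ $a.s.$
\end{theo}

\begin{proof}
$(a)$ On $\{\tY_n\to y^*\}$ we eventually have $\varphi^j(\tY_n)\ge\tY_n^j\ge Y_0^j/t_n$. By the conditional Borel--Cantelli lemma, $Y_n^j\to\infty$ $a.s.$ on this event. Let $U_n=(t_n-1)/(Y_n^j-1)$. If $Y_n^j>1$ and $\varphi^j(\tY_n)\ge\tY_n^j$, then
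\[
\E[U_{n+1}\,|\,\F_n]=\frac{t_n}{Y_n^j-1}\Big(1-\frac{\varphi^j(\tY_n)}{Y_n^j}\Big)\le U_n .
\]
So, for each $m$, on $\{Y_m^j>1\}$, the sequence $(U_n)_{n\ge m}$ stopped when $\varphi^j(\tY_n)<\tY_n^j$ first occurs is a non-negative supermartingale. It is $a.s.$ bounded. On $\{\tY_n\to y^*\}$, however, it is $a.s.$ never stopped if $m$ is large enough, and $U_n\to\infty$. This event is therefore negligible.

$(b)$ Since $u\le f(u)\le1$, we have $\varphi^i(\tY_n)\ge Y_0^i/(d\,t_n)$, so all the $Y_n^i$ tend to infinity $a.s.$ We may thus work from a time $m$ on, on the event $\{\min_iY_m^i>1\}$. For $y\in\mathcal S_d$ with positive coordinates, set
\[
\Delta(y)=\sum_i\frac{\varphi^i(y)}{y^i}-d=\frac1{\sum_kf(y^k)}\sum_{i<j}\Big(\frac{f(y^i)}{y^i}-\frac{f(y^j)}{y^j}\Big)(y^j-y^i).
\]
As $f(u)/u$ is strictly decreasing, the continuous function $\Delta$ is non-negative and vanishes only at $y(d)$. The positive process $V_n=\prod_{i=1}^d\frac{t_n-i}{Y_n^i-1}$ satisfies
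\[
\E[V_{n+1}\,|\,\F_n]=V_n\,\frac{t_n}{t_n-d}\Big(1-\sum_i\frac{\varphi^i(\tY_n)}{Y_n^i}\Big)=V_n\Big(1-\frac{\Delta(\tY_n)}{t_n-d}\Big).
\]
Hence, $a.s.$, $V_n$ has a finite limit and $\sum_nV_n\Delta(\tY_n)/t_n<\infty$.

Now $V_n\prod_i\tY_n^i\to1$ and $\prod_i\tY_n^i\le1$, so both $V_n$ and $\prod_i\tY_n^i$ have positive limits. Thus $\tY_n$ stays away from the boundary and $\liminf\Delta(\tY_n)=0$, which makes $y(d)$ a limiting value of $(\tY_n)$. The limit of $\prod_i\tY_n^i$ is then $d^{-d}$. On $\mathcal S_d$ the product takes this value only at $y(d)$, so $\tY_n\to y(d)$.
\end{proof}

\paragraph{Remark.} This contains the three claims of~\cite[Theorem~5.2]{LP}, where $f$ is continuous. Let $y^*=|I|^{-1}\sum_{i\in I}e^i$ and $j\notin I$. If $f_r'(0)>|I|f(1/|I|)$, then $\varphi^j(y)/y^j\to f_r'(0)/(|I|f(1/|I|))>1$ as $y\to y^*$ with $y^j>0$. If $d=2$, $f_r'(0)=1$ and $f_l'(1)+\frac12f_r''(0)>1$, then
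\[
\varphi^j(y)/y^j=1+\big(f_l'(1)+\tfrac12f_r''(0)-1\big)y^j+o(y^j).
\]
In both cases $(a)$ applies. The third claim is $(b)$.

\appendix
\section{Basic tools from martingale theory}

We have used the following classical facts (see~\cite{Wil}). Only the first three enter the proof of Theorem~\ref{main}.
\begin{enumerate}
\item An $L^2$-bounded martingale converges $a.s.$ and in $L^2$.
\item (Kronecker's lemma) If $\sum_ka_k/k$ converges, then $\frac1n\sum_{k\le n}a_k\to0$.
\item (L\'evy's $0$--$1$ law) If $A\in\sigma(\bigcup_n\F_n)$, then $\P(A\,|\,\F_n)\to\one_A$ $a.s.$
\item A non-negative supermartingale $(V_n)$ has $a.s.$ a finite limit, and $\sum_n\big(V_n-\E[V_{n+1}\,|\,\F_n]\big)<\infty$ $a.s.$
\item (Conditional Borel--Cantelli lemma) If $A_n\in\F_n$, then infinitely many $A_n$ occur $a.s.$ on the event $\{\sum_n\P(A_{n+1}\,|\,\F_n)=\infty\}$.
\end{enumerate}

\end{document}
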